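\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Local Factorization and Embedded Local Uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Abhyankar's local factorization conjecture, and embedded local uniformization by blow ups of nonsingular centers, in every dimension and characteristic, along every rank 1 valuation whose function field lies in the completed algebraic closure of an Abhyankar valued function field. Such valuations can have defect. The proof avoids the defect by moving the valuation into general position with a formal automorphism. We also show that a general linear projection is defectless whenever the function field has a discontinuous derivation.
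\end{abstract}

\maketitle

\section{Introduction}

This paper proves local factorization and embedded local uniformization by monoidal transforms, with no restriction on the dimension or the characteristic, for a class of valuations in which defect occurs. We first treat Abhyankar valuations, using Zariski's Perron transforms. We then carry the resulting blow ups to other valuations by formal automorphisms.

Throughout, $k$ is an algebraically closed field and $K$ is an algebraic function field of dimension $n$ over $k$. Valuations are trivial on $k$ and have rank 1. We write $V_\nu$, $m_\nu$ and $\Phi_\nu\subset\RR$ for the valuation ring of $\nu$, its maximal ideal and the value group, and $K^h\subset\hat K$ for the henselization and completion. An algebraic local ring of $K$ is a localization, at a prime, of a finitely generated $k$-algebra with quotient field $K$.

Suppose that $R$ is a regular algebraic local ring dominated by $\nu$, and $P$ is a nonzero prime such that $R/P$ is regular. Let $x\in P$ have minimal value. The \emph{monoidal transform} of $R$ along $\nu$ with center $P$ is the localization of $R[P/x]$ at the center of $\nu$.

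The valuation $\nu$ is \emph{Abhyankar} if $\operatorname{rat\,rank}\nu+\operatorname{trdeg}_kV_\nu/m_\nu=n$. In this case $\Phi_\nu$ is a finitely generated group and $V_\nu/m_\nu$ is a finitely generated field over $k$. The property passes to subfields and to finite extensions.

\begin{Definition}
The valuation $\nu$ is \emph{approximable} if $(K,\nu)$ embeds over $k$ in the completion of an algebraic closure of a function field with an Abhyankar valuation.
\end{Definition}

For example, any subfield $k(s,y_2,\ldots,y_n)$ of the completed algebraic closure of $k((s))$ is approximable. Here the rational rank is 1 while the dimension is arbitrary, and the value group need not be finitely generated. In characteristic $p$, the field $K=k(s,\sum_i s^{i!+p^{-i}})$ is dense in the completed perfect closure of $k((s))$, so that $K^{1/p}/K$ is an immediate extension of degree $p^2$.

Our main result is the following.

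\begin{Theorem}\label{Main}
Suppose that $\nu$ is an approximable valuation of $K$, and $R$ is a regular algebraic local ring of $K$ dominated by $\nu$.
\begin{enumerate}
\item[(1)] Let $f_1,\ldots,f_m\in R$ be nonzero. There is a sequence of monoidal transforms $R\to R'$ along $\nu$ such that each $f_i$ is a unit times a monomial in one regular system of parameters of $R'$, and the $f_i$ are totally ordered by divisibility in $R'$.
\item[(2)] Let $S$ be another regular algebraic local ring of $K$ dominated by $\nu$. There is a local ring $T$ such that $R\to T$ and $S\to T$ are both sequences of monoidal transforms along $\nu$.
\end{enumerate}
\end{Theorem}

Statement (1) is embedded local uniformization by blow ups of nonsingular centers. For all valuations, it is known in characteristic zero \cite{Z}, \cite{H}, and in dimension at most 3 \cite{CP}. Resolution of singularities in large characteristic has been reported in \cite{PS}.

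In arbitrary dimension and characteristic, Knaf and Kuhlmann proved local uniformization for Abhyankar valuations \cite{KK1} and, under separability hypotheses, for function fields inside the completion of an Abhyankar subfield \cite{KK2}. Teissier \cite{T}, Temkin \cite{Te} and Cutkosky \cite{C3} gave other treatments of Abhyankar valuations. These theorems provide a regular birational model. They do not assert that it is reached from a given $R$ by monoidal transforms.

Statement (2) is the local factorization conjecture of Abhyankar (page 237 of \cite{A2}). In dimension 2, a birational extension of regular local rings is itself a sequence of monoidal transforms \cite{A1}. This fails in dimension 3 \cite{Sa}, \cite{Sh}. In characteristic zero, Cutkosky reduced the conjecture to monomial maps by his local monomialization theorem \cite{C1}. The monomial case was proved by Christensen \cite{Ch} in dimension 3 and by Karu \cite{Kar} in general. Local monomialization is false in positive characteristic \cite{C2}, so that route is not available in general. We know of no published factorization theorem in characteristic $p$ and arbitrary dimension beyond the monomial case.

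Our second theorem concerns linear projections. Cutkosky and Mourtada \cite{CM} proved that if embedded local uniformization holds in dimension $n$, then the multiplicity of an $n$-dimensional hypersurface can be reduced along $\nu$, provided that some finite linear projection is defectless. San Saturnino \cite{SS} has related results. We give a condition, depending only on $(K,\nu)$, under which such a projection exists. Call $\nu$ \emph{degenerate} if some $k$-derivation of $K$ is not continuous for $\nu$. In characteristic $p$, this says that $\hat K$ is not separable over $K$.

\begin{Theorem}\label{Proj}
Suppose that $K=k(z_1,\ldots,z_m)$ and $\nu$ is degenerate. For all $c$ in a nonempty Zariski open set of $n\times m$ matrices over $k$, the field $K$ is contained in the henselization of $k(cz)$. In particular, the projection $z\mapsto cz$ is defectless.
\end{Theorem}

We do not prove (1) or (2) for all valuations. Our method replaces $\nu$ by the generic point $\zeta$ of a small polydisc around it, in the sense of Berkovich \cite{B}, and requires $\zeta$ to be Abhyankar. If $\nu$ is not degenerate and $k$ has positive characteristic, then $\zeta=\nu$ for all small polydiscs (see the proof of Proposition \ref{Deg}), and nothing is gained.

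\section{Perron transforms}

Let $R$ be a regular algebraic local ring dominated by $\nu$, and let $y_1,\ldots,y_s$ be part of a regular system of parameters. An \emph{elementary transform} in $y$ is a monoidal transform $R\to R_1$ along $\nu$ with center $(y_i,y_j)$, where $i\neq j$. There are two cases.

If $\nu(y_i)<\nu(y_j)$, then $R_1$ has the same residue field as $R$. A regular system of parameters of $R_1$ is obtained by replacing $y_j$ with $y_j/y_i$ and keeping all the other parameters. We call the new list $y$ again. The group of Laurent monomials in $y$ is unchanged.

If $\nu(y_i)=\nu(y_j)$, then $y_j/y_i$ is a unit in $R_1$, and the $y_l$ with $l\ne j$ are part of a regular system of parameters of $R_1$.

The next lemma goes back to Zariski \cite{Z}.

\begin{Lemma}\label{Perron}
Let $M\ne1$ be a Laurent monomial in $y$.
\begin{enumerate}
\item[(a)] If the $\nu(y_i)$ are rationally independent and $\nu(M)>0$, then after finitely many elementary transforms $M$ has nonnegative exponents.
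\item[(b)] If $\nu(M)=0$, then after finitely many elementary transforms of the first kind, two of the $y_i$ have the same value.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $M=y^b$. If $b$ has entries of both signs, choose $b_i$ maximal and $b_j$ minimal. If $\nu(y_i)=\nu(y_j)$, stop. Otherwise, the transform with center $(y_i,y_j)$ replaces one of $b_i,b_j$ with $b_i+b_j$, which lies strictly between them. So the pair
$$
(\max b-\min b,\ \mbox{number of entries equal to $\max b$ or $\min b$})
$$
drops lexicographically. The process therefore ends, either with two equal values or with $b\neq 0$ having no two entries of opposite sign. In the latter case $\nu(M)$ is nonzero and has the sign of the nonzero entries. Both assertions follow.
\end{proof}

\begin{Lemma}\label{Toric}
Suppose that $R$ has a regular system of parameters $y_1,\ldots,y_r$ with rationally independent values. Given finitely many nonzero elements of $K$, there is a sequence of elementary transforms after which each of them is a unit times a Laurent monomial in $y$, and those in $V_\nu$ have nonnegative exponents. In particular, the $\nu(y_i)$ are a basis of $\Phi_\nu$, and $R/m_R=V_\nu/m_\nu$.
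\end{Lemma}

\begin{proof}
Let $0\ne f\in R$. Choose $N$ so that every monomial of degree $N$ has value greater than $\nu(f)$. Write $f=\sum_{|\alpha|\le N}\varepsilon_\alpha y^\alpha$, where $\varepsilon_\alpha\in R$ is zero or a unit for $|\alpha|<N$. Distinct monomials have distinct values. So among the monomials which occur there is a unique one of least value, and its coefficient is a unit. By Lemma \ref{Perron}(a), we can make it divide all the others. Then $f$ is a unit times a monomial, and it remains so under further elementary transforms. Apply this to numerators and denominators, and use Lemma \ref{Perron}(a) once more.
\end{proof}

\section{Abhyankar valuations}

In this section $\zeta$ is an Abhyankar valuation of $K$. Its residue field may be transcendental over $k$, and this generality will be needed later. We will also need control of the centers which are blown up.

Fix a nonzero $t\in m_R$. A sequence of monoidal transforms of $R$ is \emph{$t$-admissible} if each of its centers contains $t$.

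\begin{Proposition}\label{Abh}
Let $R$ be a regular algebraic local ring dominated by $\zeta$. There is a $t$-admissible sequence $R\to R'$ along $\zeta$ such that $R'$ has a regular system of parameters whose values are rationally independent, and all of which divide $t$.
\end{Proposition}

The use of a best approximation in the proof follows \cite{CM}.

\begin{proof}
Consider the rings $R_1$ obtained from $R$ by $t$-admissible sequences along $\zeta$. A \emph{frame} of $R_1$ is a nonempty part $y_1,\ldots,y_s$ of a regular system of parameters, with rationally independent values, such that each $y_i$ divides $t$. Frames exist, since we may blow up $m_R$ and take an equation of the exceptional divisor.

To a frame we attach the pair $(\Phi_1,\kappa_1)$, where $\Phi_1$ is generated by the $\zeta(y_i)$ and $\kappa_1$ is the residue field of $R_1$. These pairs satisfy the ascending chain condition, because the value group and residue field of $\zeta$ are finitely generated. Choose $R_1$ and a frame whose pair is maximal. We will show that $\dim R_1=s$. Suppose not, and choose $z$ so that $y_1,\ldots,y_s,z$ is part of a regular system of parameters.

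\smallskip
\emph{Step 1: $z$ has a best approximation.}
Let $u_1,\ldots,u_e\in R_1$ lift a separating transcendence basis of $\kappa_1/k$. By Hensel's lemma there is a field $\kappa$, with $k(u)\subset\kappa\subset\hat K$, which maps isomorphically onto $\kappa_1$. It lies in the closure of $R_1$, since Newton's iteration takes place in $R_1$. The field $E=\kappa(y)$ has value group $\Phi_1$ and residue field $\kappa_1$. It is defectless by the generalized stability theorem \cite{Ku}.

The elements $u,y,z$ are algebraically independent over $k$, and $\zeta$ is Abhyankar on $k(u,y,z)$. Hence $z\notin E^h$, and $E^h(z)/E^h$ is not immediate.

Suppose that $\zeta(z-E^h)$ has no largest element. Then $z$ is a limit of a pseudo-convergent sequence in $E^h$ which has no limit in $E^h$. By Theorems 2 and 3 of \cite{Kap}, either $E^h(z)/E^h$ is immediate, or $E^h$ has a proper immediate algebraic extension. Both are impossible. So some $a\in E^h$ maximizes $\zeta(z-a)$.

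As $\zeta$ has rank 1, the ring $\kappa[y^{\pm1}]$ is dense in $E^h$, and we may take $a$ in this ring. Since $\zeta(z-a)\ge\zeta(z)>0$, every monomial in $a$ has positive value. By Lemma \ref{Perron}(a) we may assume that these monomials have nonnegative exponents. The transforms used for this are $t$-admissible, take frames to frames, preserve $(\Phi_1,\kappa_1)$, and keep $z$ as a parameter.

Replace the coefficients of $a$ by sufficiently close elements of $R_1$, obtaining $\tilde a\in(y)R_1$. Then replace $z$ by $z-\tilde a$. Now no $b\in E$ satisfies $\zeta(z-b)>\zeta(z)$. This means that
\begin{equation}\label{new}
\begin{array}{l}
\mbox{either }\zeta(z)\notin\Phi_1,\\
\mbox{or }\zeta(z)=\zeta(y^\beta)\mbox{ for some $\beta$, and the residue of }z/y^\beta\mbox{ is not in }\kappa_1.
\end{array}
\end{equation}

\smallskip
\emph{Step 2: a frame with a larger pair.}
We perform elementary transforms in the list $y_1,\ldots,y_s,z$. All members of this list, with at most one exception, divide $t$. This property is preserved by elementary transforms, and it shows that they are $t$-admissible.

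If the values in the list are rationally independent, we do nothing. Otherwise, the Laurent monomials of value zero form an infinite cyclic group. By Lemma \ref{Perron}(b) we reach two members of equal value. We blow them up and drop one of them from the list, noting that the other then divides $t$. Their quotient is now a unit, and it generates the group of monomials of value zero.

In both cases we obtain a ring $R_2$ and part of a regular system of parameters whose values are a basis of $\Phi_1+\ZZ\zeta(z)$. If $\zeta(z)=\zeta(y^\beta)$, then $z/y^\beta$ is a unit of $R_2$. At least one member $w$ of the list divides $t$, and at most one member $w'$ does not.

If there is such a $w'$, blow up $(w,w')$ repeatedly. After finitely many steps $\zeta(w')<\zeta(w)$, and after one more step both divide $t$. We now have a frame. By (\ref{new}) its pair is strictly larger than $(\Phi_1,\kappa_1)$, a contradiction.
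\end{proof}

We will use Karu's theorem \cite{Kar} (see also \cite{CS}) in the following form. Let $\Lambda$ be a free abelian group of finite rank with an injective homomorphism to $\RR$, and consider bases of $\Lambda$ consisting of elements of positive value. A move subtracts one member of such a basis from a member of larger value. Then any two such bases can be carried by moves to the same basis, up to order.

\begin{Proposition}\label{AbhFac}
Let $R$ and $S$ be regular algebraic local rings of $K$ dominated by $\zeta$, and let $0\neq t\in m_R\cap m_S$. There are $t$-admissible sequences $R\to T$ and $S\to T$ along $\zeta$ which end in the same ring.
\end{Proposition}

\begin{proof}
By Proposition \ref{Abh}, we may assume that $R$ and $S$ have regular systems of parameters $y$ and $w$ which have rationally independent values and divide $t$. All elementary transforms in $y$ or in $w$ are then $t$-admissible.

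By Lemma \ref{Toric}, we may assume that $S$ dominates $R$ and that each $y_i$ is a unit times a monomial in $w$. The exponent matrix is invertible over $\ZZ$, since both lists of values are bases of $\Phi_\zeta$. After multiplying the $w_j$ by units, we may therefore assume that $y$ and $w$ are bases of the same group $\Lambda$ of Laurent monomials.

Let $S_0\subset S$ be the localization of $R[w]$ at the center of $\zeta$. Its maximal ideal is generated by $w$. By Lemma \ref{Toric} it has the same residue field as $S$, and hence the same dimension. So $S_0$ is regular and has the same completion as $S$. Since the two rings have the same quotient field, $S_0=S$.

Thus any ring obtained from $R$ or $S$ by elementary transforms is the localization of $R[v]$ at the center of $\zeta$, where $v$ is the corresponding basis of $\Lambda$. Karu's theorem completes the proof.
\end{proof}

We also obtain local monomialization by monoidal transforms along Abhyankar valuations, with no separability hypothesis.

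\begin{Corollary}
Let $K\subset K^*$ be function fields and $\zeta^*$ an Abhyankar valuation of $K^*$ which is nontrivial on $K$. Let $R\subset S$ be regular algebraic local rings of $K$ and $K^*$ dominated by $\zeta^*$. There are sequences of monoidal transforms $R\to R'$ and $S\to S'$ along $\zeta^*$ such that $S'$ dominates $R'$, and suitable regular parameters satisfy
$$
y_i=\delta_i\prod_j w_j^{a_{ij}},
$$
where the $\delta_i$ are units of $S'$ and the matrix $(a_{ij})$ has rank $\dim R'$.
\end{Corollary}

\begin{proof}
Apply Proposition \ref{Abh} to both rings, and then Lemma \ref{Toric} to the transform of $S$. The matrix has full rank because the values of the $y_i$ are rationally independent.
\end{proof}

\section{Translations of a valuation}\label{Trans}

Let $\nu$ be a valuation of $K$, and let $\hat V$ be the valuation ring of $\hat K$. Let $R\subset S$ be regular algebraic local rings of $K$ dominated by $\nu$. Write $S$ as a localization of $R[a_1/b,\ldots,a_l/b]$ with $a_i,b\in R$, and fix a nonzero $t\in b\,m_R$. The case $S=R$, $b=1$ is allowed. A bar over a ring will denote its $t$-adic completion.

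Choose $x_1,\ldots,x_n\in R$ whose differentials are a basis of $\Omega_{R/k}$. Since $R$ is essentially \'etale over $k[x]$, the Hasse derivatives $D_\alpha$ with respect to $x$ extend to $R$ and to $K$. The map $g\mapsto\sum_\alpha D_\alpha(g)X^\alpha$ is a ring homomorphism $K\to K[[X_1,\ldots,X_n]]$.

After the substitution $X\mapsto bX$, this homomorphism sends $a_i/b$ to an element $(a_i/b+A_i)/(1+B)$ with $A_i,B\in(X)R[[X]]$. So it sends $S$ into $S[[X]]$. That is, $b^{|\alpha|}D_\alpha(S)\subset S$. Define
$$
\tau(g)=\sum_\alpha D_\alpha(g)\,t^{3|\alpha|}X^\alpha .
$$
For $g\in R$ the coefficient of $X^\alpha$ lies in $t^{2|\alpha|}R$, and for $g\in S$ it lies in $t^{2|\alpha|}S$.

Let $c\in k^n$. Substituting $X=c$ in $\tau$ gives compatible homomorphisms $\theta_c:R\to\bar R$ and $\theta_c:S\to\bar S$ with
\begin{equation}\label{cong}
\theta_c(g)\equiv g \bmod t^2 .
\end{equation}
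They extend to the completions and induce the identity on the $t$-adic associated graded rings. So they are automorphisms of $\bar R$ and $\bar S$, and $\theta_c(t)$ is a unit times $t$. Let $\iota:\bar S\to\hat V$ be the natural map, and put $\varphi_c=\iota\theta_c$.

For $g\in S$, define
$$
\zeta(g)=\min_\alpha\{\nu(D_\alpha g)+3|\alpha|\nu(t)\}.
$$
This is the Gauss valuation of the restricted power series $\tau(g)$, so $\zeta$ extends to a valuation of $K$. It dominates $R$ and $S$, since $\min\{\nu(g),2\nu(t)\}\le\zeta(g)\le\nu(g)$ on $S$.

We say that a statement holds for \emph{general} $c$ if it holds on a nonempty Zariski open subset of $k^n$. For a given nonzero $g\in S$, the terms of least value in $\tau(g)$ define, after scaling, a nonzero polynomial over $V_\nu/m_\nu$. It does not vanish at a general $c$. Hence
\begin{equation}\label{gen}
\nu(\varphi_c(g))=\zeta(g)\quad\mbox{for general }c.
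\end{equation}
By taking fractions, $\varphi_c(g)$ is defined and (\ref{gen}) holds for any given $g\in K$ and general $c$.

\begin{Lemma}\label{Ball}
If $\nu$ is approximable, then $\zeta$ is Abhyankar.
\end{Lemma}

\begin{proof}
Embed $K$ in the completion $\Omega$ of an algebraic closure $F^a$ of an Abhyankar valued function field $F$. The restriction of $\zeta$ to $k(x)$ is induced from the Gauss valuation of $\Omega(X)$ by $\tau(x_i)=x_i+t^3X_i$. Choose $e_1,\ldots,e_n,\pi\in F^a$ such that $x_i-e_i$ and $t^3-\pi$ all have value greater than $\nu(t^3)$. Then $Y_i=(\tau(x_i)-e_i)/\pi$ has the same residue as $X_i$.

So $F(e_1,\ldots,e_n,\pi)(Y_1,\ldots,Y_n)$ is a Gauss extension of a finite extension of $F$, and is Abhyankar. It contains $\tau(k(x))$. Therefore $\zeta$ is Abhyankar on $k(x)$, and hence on the finite extension $K$.
\end{proof}

We now explain how a sequence of monoidal transforms along $\zeta$ gives one along $\nu$. First we specialize from $\zeta$ to $\varphi_c$.

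Let $R'$ be an algebraic local ring of $K$ dominated by $\zeta$. Write it as a localization of a finitely generated $k$-algebra $B\subset R'$. By (\ref{gen}), applied to generators, $\varphi_c$ is defined on $B$ and maps it into $\hat V$ for general $c$. Let $R'_c$ be the localization of $B$ at the inverse image of the maximal ideal of $\hat V$.

A given $h\in B$ with $\zeta(h)=0$ is a unit in $R'_c$ for general $c$. A given $h\in B$ with $\zeta(h)>0$ lies in the maximal ideal of $R'_c$ for general $c$. Consequently two choices of $B$ give the same ring $R'_c$ for general $c$. By (\ref{cong}) we have $R_c=R$ and $S_c=S$.

The following properties spread out from $R'$ to some $B[1/h]$ with $\zeta(h)=0$, and so they pass to $R'_c$ for general $c$:
\begin{itemize}
\item the ring is regular, or its quotient by a given prime is regular;
\item given elements are part of a regular system of parameters;
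\item a given element is a multiple, or a unit multiple, of another.
\end{itemize}
Suppose that $R'\to R''$ is a monoidal transform along $\zeta$ with center $P\ni t$. With $Q=P\cap B$ and $x\in Q$ of minimal value, we may use $B[Q/x]$ to define $R''_c$. Thus for general $c$, the ring $R''_c$ is the local ring, at the center of $\varphi_c$, of the blow up of the regular prime $QR'_c\ni t$. We call this a $t$-admissible monoidal transform along $\varphi_c$.

Second, we move from $\varphi_c$ to $\nu$ by means of $\theta_c$. This rests on a standard fact of formal geometry \cite{BL}: a blow up whose center contains $t$ is determined by the $t$-adic completion.

\begin{Lemma}\label{Move}
Let $A$ be $R$ or $S$, and let $A=A_0\to\cdots\to A_m$ be a $t$-admissible sequence along $\varphi_c$. There are a $t$-admissible sequence $A=A_0^*\to\cdots\to A_m^*$ along $\nu$ and isomorphisms $\Theta_i:\bar A_i\to\bar A_i^*$ which extend $\theta_c$ and satisfy $\iota\Theta_i=\varphi_c$. Here $\iota$ denotes the natural map to $\hat V$.
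\end{Lemma}

\begin{proof}
Put $\Theta_0=\theta_c$, and suppose that $\Theta_i$ has been constructed. It preserves the ideal $(t)$, so it identifies $A_i/(t)$ with $A_i^*/(t)$. The center $Q$ of $A_i\to A_{i+1}$ therefore corresponds to a prime $P\ni t$ of $A_i^*$. We have $\Theta_i(Q\bar A_i)=P\bar A_i^*$, and $A_i^*/P\cong A_i/Q$ is regular. Let $A_{i+1}^*$ be the monoidal transform along $\nu$ with center $P$.

Let $Y$ and $Y^*$ be the blow ups of $Q$ and $P$. Blowing up commutes with flat base change, so $\Theta_i$ induces an isomorphism $Y\otimes\bar A_i\cong Y^*\otimes\bar A_i^*$. This gives compatible isomorphisms, for all $j$, between the closed subschemes $t^j=0$ of $Y$ and of $Y^*$.

Since $t\ne0$ in $\hat V$, the $\hat V$-valued point $\iota$ lifts uniquely to the blow up. Under this lift, the closed point of $\operatorname{Spec}\hat V$ goes to the center of $\nu$ on $Y^*$. Because $\iota\Theta_i=\varphi_c$, it goes to the center of $\varphi_c$ on $Y$. We obtain compatible isomorphisms $A_{i+1}/(t^j)\cong A_{i+1}^*/(t^j)$, and $\Theta_{i+1}$ is their limit.
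\end{proof}

\section{Monomialization and factorization along an approximable valuation}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) Let $t$ be the product of $f_1\cdots f_m$ and a nonzero element of $m_R$. Apply Section \ref{Trans} with $S=R$. The valuation $\zeta$ is Abhyankar by Lemma \ref{Ball}.

By Proposition \ref{Abh} and Lemma \ref{Toric}, there is a $t$-admissible sequence $R\to U$ along $\zeta$ such that $U$ has regular parameters $y_1,\ldots,y_r$ dividing $t$, and
$$
f_iU=y^{\alpha_i}U,
$$
where the monomials $y^{\alpha_i}$ are totally ordered by divisibility.

Fix a general $c$. Then $R\to U_c$ is a $t$-admissible sequence along $\varphi_c$. In $U_c$ the $y_j$ are part of a regular system of parameters, they divide $t$, and $f_iU_c=y^{\alpha_i}U_c$. Lemma \ref{Move} gives a sequence of monoidal transforms $R\to R'$ along $\nu$ and an isomorphism $\Theta:\bar U_c\to\bar R'$ extending $\theta_c$.

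The ideal $\Theta(y_j)\bar R'$ contains $t$, so it is extended from an ideal of $R'$. By faithful flatness that ideal is principal, say generated by $y_j'$. The $y_j'$ are part of a regular system of parameters of $R'$, since this is true in $\bar R'$.

As $f_i$ divides $t$, equation (\ref{cong}) shows that $\theta_c(f_i)$ is a unit times $f_i$. Hence
$$
f_i\bar R'=\Theta(f_i)\bar R'=(y')^{\alpha_i}\bar R'.
$$
By faithful flatness, $f_iR'=(y')^{\alpha_i}R'$. This proves (1).

\smallskip
(2) The ring $R$ is a localization of some $k[g_1,\ldots,g_l]$. Write the $g_i$ as fractions of elements of $S$, and apply (1) to the numerators and denominators. After replacing $S$ by the resulting ring, we may assume that $S$ dominates $R$.

Choose $t$ as in Section \ref{Trans}. By Lemma \ref{Ball} and Proposition \ref{AbhFac}, there are $t$-admissible sequences $R\to U$ and $S\to U$ along $\zeta$. For general $c$ they specialize to $t$-admissible sequences $R\to U_c$ and $S\to U_c$ along $\varphi_c$.

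Apply Lemma \ref{Move} to each of these. We obtain sequences of monoidal transforms $R\to T_1$ and $S\to T_2$ along $\nu$, and isomorphisms
$$
\Theta':\bar U_c\to\bar T_1,\qquad \Theta'':\bar U_c\to\bar T_2.
$$
The first extends the automorphism $\theta_c$ of $\bar R$. The second extends the automorphism $\theta_c$ of $\bar S$, and so also that of $\bar R$. Therefore $\Psi=\Theta''(\Theta')^{-1}$ is an isomorphism of $R$-algebras $\bar T_1\to\bar T_2$.

Let $g\in T_1$, and write $g=a/h$ with $a,h\in R$. Applying $\Psi$ to the equation $a=hg$ gives $a\in h\bar T_2\cap T_2=hT_2$. So $g\in T_2$. The same argument with $\Psi^{-1}$ shows that $T_2\subset T_1$. Thus $T_1=T_2$, which proves (2).
\end{proof}

\section{Reduction of multiplicity under a general projection}

\begin{proof}[Proof of Theorem \ref{Proj}]
Let $C=(C_{ij})$ be an $n\times m$ matrix of indeterminates. Give $K(C)$ the Gauss extension of $\nu$, and extend it further to an algebraic closure. Put $y=Cz$ and $L=k(C,y)$. The $dy_i$ are a basis of $\Omega_{K(C)/k(C)}$, so $K(C)$ is finite and separable over $L$.

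We first show that $K(C)\subset L^h$. Otherwise, some element $\sigma$ of the decomposition group of $\nu$ over $L$ satisfies $z'=\sigma(z)\ne z$. Let $F=K(C,z')$. This is a finite separable extension of $K(C)$, so it has transcendence degree $nm$ over $K$.

We have $C(z'-z)=0$. These equations determine one column of $C$ from the others, so $F$ is generated over $K(z')$ by $nm-n$ elements. Also $\operatorname{trdeg}_KK(z')\le n$. It follows that this transcendence degree is $n$, and that $F$ is purely transcendental over $K(z')$. So if $x$ is a separating transcendence basis of $K/k$, then $\sigma(x)$ is part of a separating transcendence basis of $F/K$. In particular,
\begin{equation}\label{ext}
\mbox{every $k$-derivation $\sigma(K)\to F$ extends to a $K$-derivation of $F$.}
\end{equation}

The derivations $\partial/\partial C_{ij}$ do not decrease values on $K(C)$, so they extend continuously to its completion. They then extend uniquely to $\hat F$, which is finite and separable over that completion. These extensions are continuous, because $\hat F$ has the product topology. Every $K$-derivation of $F$ is an $F$-linear combination of them, and so is continuous.

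As $\sigma$ preserves values, (\ref{ext}) now shows that every $k$-derivation of $K$ is continuous. This contradicts the hypothesis, and so $K(C)\subset L^h$.

It remains to specialize $C$. Fix $j$, and let $G\in k[C,y][Z]$ have $z_j$ as a simple root. Write $G(z_j+Z)=\sum_{l\ge1}g_lZ^l$, with $g_l\in K[C]$ and $g_1\ne0$. Since $L$ is dense in $L^h$, there is an $a\in L$ such that
\begin{equation}\label{Kr}
\nu(g_l)+(l-1)\nu(z_j-a)>\nu(g_1)\quad\mbox{for }l\ge2 .
\end{equation}

For a general matrix $c$ over $k$, the elements $cz$ are a separating transcendence basis of $K/k$. Further, the substitution $C=c$ takes $a$ to an element $a_c\in k(cz)$, and preserves all the values in (\ref{Kr}). By (\ref{Kr}), $z_j$ is then strictly closer to $a_c$ than any other root of the specialized polynomial is. So $z_j$ is fixed by the decomposition group over $k(cz)$, that is, $z_j\in k(cz)^h$.
\end{proof}

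Combined with Theorem 7.1 of \cite{CM}, this shows that embedded local uniformization in dimension $n$, as defined there, implies reduction of multiplicity for $n$-dimensional hypersurfaces along every degenerate zero dimensional valuation of rank 1. For approximable valuations no hypothesis in dimension $n$ is needed, as we now show.

\begin{Proposition}\label{Deg}
Suppose that $k$ has characteristic $p>0$. An approximable valuation is either Abhyankar or degenerate.
\end{Proposition}

\begin{proof}
Suppose that all $k$-derivations of $K$ are continuous. Choose a separating transcendence basis $x_1,\ldots,x_n$ in $m_\nu$.

The ring of $K^p$-linear endomorphisms of $K$ is generated by $K$ and the derivations. So all these endomorphisms are continuous, and hence bounded. There is thus a constant $\gamma\geq 0$ such that, in the expansion $g=\sum_{0\le\alpha_i<p}g_\alpha^px^\alpha$ of any $g\in K$, we have $\nu(g_\alpha^p)\ge\nu(g)-\gamma$. Iterating, for every power $q$ of $p$ we get
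$$
g=\sum_{0\le\alpha_i<q}h_\alpha^qx^\alpha\quad\mbox{with}\quad\nu(h_\alpha^q)\ge\nu(g)-q\gamma .
$$

Given $\beta\neq0$, choose $q$ with $|\beta|<q\le p|\beta|$. Then $D_\beta$ is $K^q$-linear, so $\nu(D_\beta g)\ge\nu(g)-p\gamma|\beta|$.

Now apply Section \ref{Trans} to the field $k(x)$, with $R=S=k[x]_{(x)}$ and $\nu(t)>p\gamma$. The last inequality gives $\zeta=\nu$ on $k(x)$. By Lemma \ref{Ball}, $\nu$ is Abhyankar on $k(x)$, and hence on $K$.
\end{proof}

Embedded local uniformization of singular varieties along Abhyankar valuations is treated in \cite{T} and \cite{C3}. The following theorem treats hypersurfaces along the remaining approximable valuations. We regard a valuation of a hypersurface as a pseudo valuation of the ambient space.

\begin{Theorem}
Suppose that $k$ has characteristic $p>0$. Let $f\in k[x_1,\ldots,x_n,z]$ be irreducible. Let $\nu$ be an approximable valuation of the function field $K$ of $f=0$, which is centered at the origin and is not Abhyankar. There is a sequence of monoidal transforms of the ambient local ring along $\nu$, none of whose centers contains the strict transform of the hypersurface, after which the strict transform of $f$ is a regular parameter.
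\end{Theorem}

\begin{proof}
By Proposition \ref{Deg} and Theorem \ref{Proj}, after a linear change of variables we have $K\subset k(x)^h$. Let $\bar z$ be the class of $z$ in $K$, and let $f_l$ be the $l$-th Hasse derivative of $f$ with respect to $z$. Since $K$ is separable over $k(x)$, we have $f_1(\bar z)\ne0$.

Let $b$ be a power of $x_1$ with $\nu(b)>\nu(f_1(\bar z))$. Choose $a\in k(x)$ with $\nu(\bar z-a)>\nu(b)$. Put $z'=(z-a)/b$ and $g_l=f_l(a)b^l$, so that
$$
f=\sum_lg_l\,(z')^l.
$$
We have $\nu(a)>0$ and $\nu(f_1(a))=\nu(f_1(\bar z))$. So $\nu(g_l)\ge2\nu(b)>\nu(g_1)$ for $l\ge2$. As $f(\bar z)=0$ and $\nu(z')>0$, we also have $\nu(g_0)>\nu(g_1)$.

The restriction of $\nu$ to $k(x)$ is approximable. By Theorem \ref{Main}(1), there is a sequence of monoidal transforms $k[x]_{(x)}\to R'$ such that $b$ is a unit times a monomial in regular parameters $y_j$, while $a$ and the $g_l/g_1$ for $l\ne1$ lie in $m_{R'}$.

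Perform the same transforms on the ambient space. Then blow up successively centers of the form $((z-a)/M,\,y_j)$, where $M$ is a monomial in $y$ such that $My_j$ divides $b$. We arrive at the localization of $R'[z']$ at $(m_{R'},z')$. In this ring $f/g_1\equiv z'$ modulo $m_{R'}$. So the strict transform $f/g_1$ is a regular parameter.
\end{proof}

\end{document}
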